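\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{sit}[defn]{}
\newtheorem{example}[defn]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}

\begin{document}
\title[Factoring the Adjoint and Other Schur Functors]{The Generic Adjoint of Odd Size Never Factors,\\ but Most Schur Functors Do}
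\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, over a field of any characteristic, the adjoint of the generic $(n\times n)$--matrix is a product of two noninvertible matrices only when $n$ is even and at least $4$, and we find all such products. More generally, we decide for every Schur functor whether its value on the generic matrix factors. The answer is the same over all commutative rings without nontrivial idempotents, and for polynomial or power series entries. This settles two questions of G.~Bergman.
\end{abstract}
\maketitle

\section{Representations and Derivations}

\begin{sit}
Throughout, $K$ is a nonzero commutative ring and $X=(x_{ij})$ is an $(n\times n)$--matrix of indeterminates, with determinant $f$. The letter $S$ stands for either one of the rings $K[x_{ij}]$ and $K[[x_{ij}]]$. We say that a square matrix $W$ \emph{factors} over $S$ if $W=YZ$ for square matrices $Y,Z$ over $S$, neither of which is invertible. This property is not affected by transposing $W$ or by multiplying it with invertible matrices.
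\end{sit}

\begin{sit}
Let $\lambda$ be a nonempty partition with at most $n$ parts, and $\Sch_\lambda$ the corresponding Schur functor \cite{ABW}, indexed so that $\Sch_{(m)}=\Sym^m$ and $\Sch_{(1^m)}=\Lambda^m$. The group $\Sch_\lambda(\ZZ^n)$ has a basis indexed by the semistandard tableaux of shape $\lambda$ with entries in $\{1,\dots,n\}$. In this basis, $\Sch_\lambda(X)$ is a square matrix whose entries are forms of degree $|\lambda|$ in $\ZZ[x_{ij}]$. The classical adjoint $\adj(X)$ is the transpose of $\Lambda^{n-1}X$, up to a signed permutation of the basis.
\end{sit}

\begin{sit}
Call $\lambda$ \emph{exceptional} if it is one of
$$
(1),\qquad (1,1),\qquad (1^n),\qquad\text{or}\qquad (1^{n-1})\ \text{ with $n$ odd}.
$$
Our aim is Theorem~\ref{thm:all}: if $K$ has no nontrivial idempotents, then $\Sch_\lambda(X)$ factors precisely when $\lambda$ is not exceptional. For the adjoint and even $n\geq4$, factorizations were discovered by Buchweitz and Leuschke \cite{BL1}. For odd $n$, Bergman \cite{Ber} excluded them in characteristic zero. He asked what happens in positive characteristic, and what happens for the other exterior powers and Schur functors \cite[\S5, \S7]{Ber}.
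\end{sit}

\begin{sit}\label{sit:weights}
Write $\eps_1,\dots,\eps_n$ for the standard basis of $\ZZ^n$, and $\partial_{ij}$ for $\partial/\partial x_{ij}$. Put $\rho=\Sch_\lambda$, let $N$ be the size of $\rho(X)$, and consider the integer matrices
$$
D_{ij}=(\partial_{ij}\rho)(\id_n)\,.
$$
They give the action of the Lie algebra $\mathfrak{gl}_n$ on $\ZZ^N$; in particular $[D_{ij},D_{ji}]=D_{ii}-D_{jj}$.

Each basis vector of $\ZZ^N$ has a \emph{weight} $\mu\in\NN^n$, the content of its tableau, and the set of weights is stable under permutations of the coordinates. On vectors of weight $\mu$, the matrix $D_{ii}$ acts as multiplication by $\mu_i$, while $D_{ij}$ takes them to vectors of weight $\mu+\eps_i-\eps_j$.
\end{sit}

All but the most obvious factorizations below come from one identity.

\begin{lemma}\label{lem:der}
Let $\xi_1,\dots,\xi_n$ be integer row vectors of length $N$. Let $C$ and $B$ be the $(n\times N)$--matrices whose $j$-th rows are $\sum_i\xi_iD_{ij}$ and $\sum_i\xi_i\,\partial_{ij}\rho(X)$, respectively.
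\begin{enumerate}
\item One has $C\rho(X)=XB$.
\item If $|\lambda|\ge2$ and $C:\ZZ^N\to\ZZ^n$ is onto, then $\rho(X)=YZ$ over $\ZZ[x_{ij}]$, with $\det Y=\pm f$ and $Z(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_{ij}$ be the matrix units. Differentiating
$$
\rho(\id_n+sE_{ij})\,\rho(X)=\rho\Big(X+s\sum_kx_{jk}E_{ik}\Big)
$$
at $s=0$ gives $D_{ij}\rho(X)=\sum_kx_{jk}\,\partial_{ik}\rho(X)$. Multiply by $\xi_i$ and sum over $i$ to obtain the $j$-th row of (1).

For (2), add $N-n$ rows $C'$ below $C$ to form a matrix $G\in\GL_N(\ZZ)$. Then
$$
\rho(X)=G^{-1}\begin{pmatrix}X&0\\0&\id_{N-n}\end{pmatrix}\cdot
\begin{pmatrix}B\\ C'\rho(X)\end{pmatrix},
$$
and the entries of the last matrix are forms of positive degree.
\end{proof}

\section{The Factorizations}

It remains to choose the $\xi_i$ so that $C$ is onto. This can be arranged by looking at weights alone. For $\nu\in\ZZ^n$ put $\|\nu\|=\sum_i|\nu_i|$.

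\begin{prop}\label{prop:weights}
Let $|\lambda|\ge 2$, and let $\cN\subset\NN^n$ be a finite set such that
\begin{enumerate}
\item[(a)] $\|\nu-\nu'\|>2$ for distinct $\nu,\nu'\in\cN$;
\item[(b)] for each $\nu\in\cN$ there is an index $i=i(\nu)$ such that $\nu_i=0$ and $\nu+\eps_i$ is a weight of $\Sch_\lambda$;
\item[(c)] for each index $j$ there is some $\nu\in\cN$ with $\nu_j=0$.
\end{enumerate}
Then $\Sch_\lambda(X)=YZ$ over $\ZZ[x_{ij}]$, with $\det Y=\pm f$ and $Z(0)=0$.
\end{prop}

\begin{proof}
For $\nu\in\cN$ choose a basis vector $w_\nu$ of weight $\nu+\eps_{i(\nu)}$, and let $w_\nu^*$ be its coordinate function. Apply Lemma~\ref{lem:der} with $\xi_i=\sum_{i(\nu)=i}w_\nu^*$. The $j$-th row of $C$ is then
$$
\sum_{\nu\in\cN}w_\nu^*D_{i(\nu)j}\,,
$$
and the summand indexed by $\nu$ vanishes on all weight spaces except that of weight $\nu+\eps_j$.

Given $j$, choose $\nu$ as in (c) and put $i=i(\nu)$. There is a vector $w$ of weight $\nu+\eps_j$ with $D_{ij}w=w_\nu$. Indeed, if $j=i$, take $w=w_\nu$. If $j\ne i$, take $w=D_{ji}w_\nu$. In this case $D_{ij}w_\nu=0$, since its weight would have $j$-th coordinate $-1$, and so
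$$
D_{ij}w=(D_{ii}-D_{jj})w_\nu=w_\nu\,.
$$
By (a), the equation $\nu+\eps_j=\nu'+\eps_{j'}$ with $\nu'\in\cN$ forces $\nu'=\nu$ and $j'=j$. Hence $Cw=\eps_j$, and $C$ is onto.
\end{proof}

\begin{theorem}\label{thm:exist}
If $\lambda$ is not exceptional, then $\Sch_\lambda(X)=YZ$ for square matrices over $\ZZ[x_{ij}]$ whose determinants have no constant term. Consequently $\Sch_\lambda(X)$ factors over $S$ for every $K$. If $\lambda_n=0$, one of the two factors can be taken to have determinant $\pm f$.
\end{theorem}

\begin{proof}
If $\lambda_n>0$, then $\lambda-(1^n)$ is a nonempty partition and $\Sch_\lambda(\ZZ^n)\cong\Lambda^n\ZZ^n\otimes\Sch_{\lambda-(1^n)}(\ZZ^n)$. Thus $\Sch_\lambda(X)$ is the product of $f\cdot\id$ and $\Sch_{\lambda-(1^n)}(X)$. Assume from now on that $\lambda_n=0$. There are three cases.

\emph{One row: $\lambda=(m)$ with $m\ge2$.} Let $M$ and $M'$ be the matrices of multiplication by $\eps_1^{m-1}$ and by $(X\eps_1)^{m-1}$, as maps from $\Sym^1$ to $\Sym^m$. Then $\Sym^m(X)M=M'X$. As $M$ is split injective, we can add columns $M''$ to form a matrix $G=(M\mid M'')\in\GL_N(\ZZ)$, and
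$$
\Sym^m(X)=\big(M'\mid\Sym^m(X)M''\big)\cdot\diag(X,\id_{N-n})\,G^{-1}\,.
$$
The first factor vanishes at $X=0$, and the second has determinant $\pm f$.

\emph{One column: $\lambda=(1^m)$.} Put $l=n-m+1$. As $\lambda$ is not exceptional, $m-1\geq 2$, and either $l\ge3$, or $l=2$ and $m-1$ is even. In both cases there are integers
$$
0=s_0<s_1<\dots<s_r=m-1\qquad\text{with}\qquad 2\le s_{k}-s_{k-1}\le l\,.
$$
Let $\nu^{(k)}$ have entry $0$ in positions $s_k+1,\dots,s_k+l$ and entry $1$ elsewhere. For $k\neq k'$ we have $\|\nu^{(k)}-\nu^{(k')}\|=2\min(|s_k-s_{k'}|,l)\ge4$. Changing any zero of $\nu^{(k)}$ to $1$ gives a weight of $\Lambda^m$, and the intervals of zeros cover $\{1,\dots,n\}$. So Proposition~\ref{prop:weights} applies.

\emph{At least two rows and two columns.} Remove the last box from the last nonzero row of $\lambda$. This leaves a partition $\nu$ with $\nu_1\ge2$ and $\nu_n=0$. Filling the removed box with $n$, and all other boxes with their row number, gives a semistandard tableau of shape $\lambda$. Thus $\nu+\eps_n$ is a weight, and the set $\cN$ of cyclic shifts of $\nu$ satisfies (b) and (c).

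To check (a), note that $\|\nu-\nu'\|$ is the sum, over $k\ge1$, of the sizes of the symmetric differences of the sets $\{i:\nu_i\ge k\}$ and $\{i:\nu'_i\ge k\}$. For $k=1$ and $k=2$, the first set is a nonempty proper interval in $\ZZ/n\ZZ$. Such an interval differs in at least two places from each of its nontrivial shifts. Hence distinct shifts of $\nu$ have distance at least $4$.
\end{proof}

\begin{example}
For $n=5$ and $\lambda=(1,1,1)$, the set $\cN$ consists of $(0,0,0,1,1)$ and $(1,1,0,0,0)$. Up to the choice of signs, $C:\Lambda^3\ZZ^5\to\ZZ^5$ is contraction with the form $\eps_1^*\wedge\eps_2^*+\eps_4^*\wedge\eps_5^*$. The $(10\times10)$--matrix $\Lambda^3X$ becomes a product of two matrices with determinants $\pm f$ and $\pm f^5$.
\end{example}

\begin{remark}
For $\lambda=(1^{n-1})$ and $n$ even, the construction yields a factorization of the kind found in \cite{BL1}, where differentiation is also the main tool. Contractions appear as homomorphisms between the cokernels of the $\Lambda^mX$ in the work of Buchweitz, Leuschke and Van den Bergh \cite{BLV}.
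\end{remark}

\section{Idempotents and Chern Polynomials}

In this section $K$ is a field and $n\ge2$.

\begin{sit}\label{sit:Omega}
Let $Q$ be the coordinate ring of the variety of idempotent $(n\times n)$--matrices of rank $n-1$ over $K$, and let $e$ be the universal such matrix. Sending an idempotent to its kernel makes $\Spec Q$ a locally trivial bundle of affine spaces over $\PP^{n-1}$. In particular, $Q$ is a regular domain.

We work over the Laurent series ring $\Omega=Q[[t]][t^{-1}]$, where
$$
\Omega^n=L\oplus P\,,\qquad L=\ker e\,,\quad P=\im e\,.
$$
The module $L$ is the pullback of $\cO(-1)$. All projective modules are understood to be finitely generated.
\end{sit}

\begin{lemma}\label{lem:K0}
The Grothendieck ring of $\Omega$ is $K_0(\Omega)=\ZZ[h]/(h-1)^n$, with $h=[L]$.
\end{lemma}

\begin{proof}
This is the ring $K_0(\PP^{n-1})$, and pullback along a bundle of affine spaces over a regular scheme induces an isomorphism on $K_0$; see \cite[\S7.4, \S8.2]{Qui}. Next, $K_0(Q)=K_0(Q[[t]])$ because $Q[[t]]$ is $t$-adically complete. Finally, as $Q$ and $Q[[t]]$ are regular, there is a localization sequence
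$$
K_0(Q)\longrightarrow K_0(Q[[t]])\longrightarrow K_0(\Omega)\longrightarrow0\,.
$$
Its first map sends the class of a projective $Q$--module $M$ to that of $M[[t]]/tM[[t]]$, which is $[M[[t]]]-[M[[t]]]=0$.
\end{proof}

\begin{sit}\label{sit:chern}
The class of a projective $\Omega$--module $M$ can therefore be written uniquely as $[M]=\sum_{k=0}^{n-1}m_kh^k$, where the $m_k$ are integers with sum $\rank M$. Define the \emph{Chern polynomial} $c_M\in\ZZ[z]$ as the polynomial of degree less than $n$ with
$$
c_M(z)\equiv\prod_k(1+kz)^{m_k}\pmod{z^n}\,.
$$
Clearly $c_{M\oplus M'}\equiv c_Mc_{M'}$ modulo $z^n$. From $[P]=n-h$ we get
\begin{equation}\label{eq:cP}\tag{$*$}
c_P(z)=\frac{1-(-z)^n}{1+z}=\prod_{\zeta^n=1,\ \zeta\ne1}(1+\zeta z)\,,
\end{equation}
where $\zeta$ runs over \emph{complex} roots of unity, whatever the characteristic of $K$.

Let $\delta(M)=\sum_kkm_k$ be the coefficient of $z$ in $c_M$. It is the derivative of $[M]$ at $h=1$. So $\delta$ is additive on tensor products of modules of rank one, and $\delta(L^{\otimes j})=j$ for all $j\in\ZZ$.
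\end{sit}

\begin{lemma}\label{lem:chern}
Let $M$ be a projective $\Omega$--module of rank $d$.
\begin{enumerate}
\item The polynomial $c_M$ has degree at most $d$.
\item Write $c_M=\prod_{i=1}^d(1+\zeta_iz)$ with $\zeta_i\in\mathbb C$. If $g\in\mathbb Q[y]$ has degree less than $n$ and $g(\ZZ)\subseteq\ZZ$, then $\sum_ig(\zeta_i)$ is an integer.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $\sum_i[\Lambda^iM]u^i$ is multiplicative on direct sums, so it equals $\prod_k(1+h^ku)^{m_k}$. Substituting $u=z/(1-z)$ and multiplying by $(1-z)^d$ gives
$$
\sum_{i=0}^d[\Lambda^iM]\,z^i(1-z)^{d-i}=\prod_k\big(1+(h^k-1)z\big)^{m_k}\,.
$$
Put $\eta=h-1$, so that $h^k-1\equiv k\eta$ modulo $\eta^2$. If $c_i$ is the coefficient of $z^i$ in $c_M$, where $i<n$, then the coefficient of $z^i$ on the right is congruent to $c_i\eta^i$ modulo $\eta^{i+1}$. The left side has degree at most $d$ in $z$, and $1,\eta,\dots,\eta^{n-1}$ is a $\ZZ$--basis of $K_0(\Omega)$. This proves (1).

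Taking logarithms in the definition of $c_M$ shows that $\sum_i\zeta_i^{\,j}=\sum_km_kk^j$ for $0<j<n$. For $j=0$ both sides equal $d$. Hence $\sum_ig(\zeta_i)=\sum_km_kg(k)\in\ZZ$.
\end{proof}

\begin{prop}\label{prop:split}
Suppose that $P\cong M\oplus M'$ with $1\le\rank M\le\rank M'$. Then $n$ is even, $n\geq 4$, the module $M$ has rank one, and $\delta(M)=-1$. Moreover, $P$ is never a direct sum of three nonzero modules.
\end{prop}

\begin{proof}
Let $d=\rank M$, so that $2d\le n-1$. By Lemma~\ref{lem:chern}(1), the product $c_Mc_{M'}$ has degree at most $n-1$. It is thus equal to $c_P$, and $c_M$ has degree exactly $d$. By (\ref{eq:cP}), the numbers $\zeta_1,\dots,\zeta_d$ attached to $M$ are distinct $n$-th roots of unity different from $1$.

Assume that $d\ge2$, and consider the integer-valued polynomial
$$
p(y)=\binom{y+1}{d+1}=\frac{y(y^2-1)\prod_{i=2}^{d-1}(y-i)}{(d+1)!}\,.
$$
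For $|y|=1$ the numerator has absolute value at most $2\cdot3\cdots d$, whence $|p(y)|\le1/(d+1)$. For $0\le j<d$, the polynomial $y^jp(y)$ has degree at most $2d\le n-1$. By Lemma~\ref{lem:chern}(2), the sum $\sum_i\zeta_i^{\,j}p(\zeta_i)$ is an integer. Its absolute value is at most $d/(d+1)$, so it is zero. The Vandermonde matrix of the $\zeta_i$ is invertible, and therefore $p(\zeta_i)=0$ for all $i$. But then every $\zeta_i$ is an integer, hence equal to $-1$. This contradicts $d\ge2$.

So $d=1$, and $\zeta_1=\delta(M)$ is an integer, which can only be $-1$. It follows that $n$ is even, and $n\geq4$ because $n-1\ge2d$.

In a decomposition of $P$ into three nonzero summands, the above applies to each of the two summands of smallest rank. Both would have Chern polynomial $1-z$, and $(1-z)^2$ would divide $c_P$. This is impossible by (\ref{eq:cP}).
\end{proof}

\begin{remark}
Proposition~\ref{prop:split} is an algebraic counterpart of the theorem of Glover, Homer and Stong \cite{GHS} on topological subbundles of the tangent bundle of $\mathbb{CP}^{n-1}$. Lemma~\ref{lem:chern}(2) is the classical Schwarzenberger condition, and the estimate of binomial coefficients is adapted from De Concini and Reichstein \cite[Proposition~3.1]{DR}, who treat algebraic bundles on projective space in any characteristic.

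The variety of idempotents is already used by Bergman. He passes from it to projective space by taking Hermitian complements, and this is what confines his argument to characteristic zero. Lemma~\ref{lem:K0} replaces that step, while the variable $t$ will allow for power series entries.
\end{remark}

\section{The Obstructions}

Up to and including Theorem~\ref{thm:wedge2}, $K$ is a field and $n\ge2$.

\begin{sit}\label{sit:U}
The ring $S$ is regular and factorial, and $f$ is irreducible in it. Put $R=S/(f)$, and let $U\subset\Spec R$ be the open set where $X$ has rank $n-1$. Its complement has codimension $3$. As the entries of $\adj(X)$ are the partial derivatives of $f$, the scheme $U$ is regular. The kernel $\mathcal L$ of $X$ is a line bundle on $U$, generated by the columns of $\adj(X)$.

The substitution $X\mapsto te$ defines a homomorphism $R\to\Omega$, for either choice of $S$. Since $\adj(te)=t^{n-1}(\id_n-e)$, it maps $\Spec\Omega$ into $U$, and $\mathcal L$ pulls back to $L$. Writing $M_\Omega=M\otimes_R\Omega$, we have
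\begin{equation}\label{eq:coks}\tag{$**$}
(\cok\adj(X))_\Omega\cong P\,,\qquad(\cok\Lambda^2X)_\Omega\cong L\otimes P\,,\qquad(\cok X^T)_\Omega\cong L^{-1}\,.
\end{equation}
\end{sit}

\begin{sit}
Say that a square matrix $W$ over $S$ \emph{divides} $f$ if $WW'=f\cdot\id$ for some matrix $W'$ over $S$; then also $W'W=f\cdot\id$. By Laplace expansion, $\adj(X)$ and all $\Lambda^mX$ divide $f$. As in \cite{BL2}, we translate factorizations of such matrices into extensions of modules.
\end{sit}

\begin{lemma}\label{lem:ext}
Let $W$ divide $f$.
\begin{enumerate}
\item One has $\det W=uf^d$ with $u$ a unit. If $d>0$, then $\cok W$ is a maximal Cohen--Macaulay $R$--module, locally free of rank $d$ on $U$.
\item If $W=YZ$, then $Y$ and $Z$ divide $f$, and
$(\cok W)_\Omega\cong(\cok Y)_\Omega\oplus(\cok Z)_\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The determinant of $W$ divides a power of $f$. The module $\cok W$ is annihilated by $f$ and has projective dimension at most one over $S$. So it is maximal Cohen--Macaulay over $R$, and thus locally free on the regular scheme $U$. Its rank is its length over the discrete valuation ring $S_{(f)}$, which is $d$.

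For (2), note that $Y(ZW')=f\cdot\id=(W'Y)Z$. The exact sequence
$$
0\longrightarrow\cok Z\stackrel{Y}{\longrightarrow}\cok W\longrightarrow\cok Y\longrightarrow0
$$
consists of vector bundles on $U$. It therefore pulls back to an exact sequence of projective $\Omega$--modules, which splits.
\end{proof}

\begin{sit}\label{sit:V}
Let $V\subset\PP^{n-1}_S$ be the subscheme defined by the $n$ equations $Xv=0$, where $v$ is the column of homogeneous coordinates. If $S$ is the polynomial ring, then $V$ is the total space of a vector bundle over $\PP^{n-1}_K$, namely $\Spec\Sym\mathcal E$ with
$$
0\longrightarrow\cO(-1)^n\longrightarrow\cO^{n^2}\longrightarrow\mathcal E\longrightarrow0\,.
$$
If $S$ is the power series ring, then $V$ arises from this by base change along the regular homomorphism $K[x_{ij}]\to K[[x_{ij}]]$.

In both cases, $V$ is regular and its $n$ equations form a regular sequence. The projection $V\to\Spec R$ is an isomorphism over $U$. This identifies $U$ with a dense open subset of $V$, on which $\cO(-1)$ restricts to $\mathcal L$.
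\end{sit}

For the polynomial ring, the next lemma amounts to Bruns's computation of the class group of $R$ in \cite{Bru}.

\begin{lemma}\label{lem:pic}
A maximal Cohen--Macaulay $R$--module $M$ of rank one is determined up to isomorphism by the integer $\delta(M_\Omega)$.
\end{lemma}

\begin{proof}
We first show that $\Pic V$ is generated by $\cO(1)$. This is clear if $S$ is the polynomial ring, so let $S$ be the power series ring. The closed fibre of $V$ is $\PP^{n-1}_K$, and its ideal sheaf $\mathcal J$ satisfies $\mathcal J^k/\mathcal J^{k+1}\cong\Sym^k\mathcal E$. The Koszul resolution of $\Sym^k\mathcal E$ has a sum of copies of $\cO(-i)$ in homological degree $i$, and $H^{i+1}(\PP^{n-1}_K,\cO(-i))=0$ for all $i\geq0$. Hence $H^1(\mathcal J^k/\mathcal J^{k+1})=0$ for all $k$.

If a line bundle on $V$ is trivial on the closed fibre, a trivializing section thus lifts successively to all infinitesimal neighbourhoods. By the theorem on formal functions \cite[III.11.1]{Har}, it comes from a global section. That section vanishes nowhere, as $V$ is proper over the local ring $S$. So $\Pic V$ embeds into $\Pic\PP^{n-1}_K$, which proves the claim.

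As $V$ is regular, $\Pic V\to\Pic U$ is onto. Hence $M|_U\cong\mathcal L^{\otimes j}$ for some $j$, and $j=\delta(M_\Omega)$. Finally, $M$ has depth at least two along the complement of $U$, so that $M=\Gamma(U,\mathcal L^{\otimes j})$.
\end{proof}

We can now describe all factorizations of the adjoint. Let $\tau$ be the automorphism of $S$ with $\tau(x_{ij})=x_{ji}$. If $W=YZ$, where $W$ is $\adj(X)$ or $\Lambda^2X$, then also $W=\tau(Z)^T\tau(Y)^T$. The two factors thus play symmetric roles. Note also that the submodule $YS^n$ determines a factorization of $\adj(X)$ up to replacing $(Y,Z)$ by $(YG,G^{-1}Z)$ with $G$ invertible.

\begin{theorem}\label{thm:adj}
Let $K$ be a field of any characteristic, and let $\adj(X)=YZ$ over $S$, with $Y$ and $Z$ noninvertible.
\begin{enumerate}
\item The size $n$ is even and at least $4$, and one of $\det Y$, $\det Z$ is a unit multiple of $f$. Neither $Y$ nor $Z$ factors further.
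\item Say $\det Y$ is a unit multiple of $f$. Then there is an alternating $(n\times n)$--matrix $A$ over $S$ such that
$$
AS^n+X^TS^n=S^n\qquad\text{and}\qquad YS^n=\{w\in S^n: Aw\in X^TS^n\}\,.
$$
If $S$ is the power series ring, then $A$ is invertible and $Y=A^{-1}X^TG$ for some $G\in\GL_n(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ext} and (\ref{eq:coks}), a factorization of $\adj(X)$ into $r$ noninvertible matrices decomposes $P$ into $r$ nonzero summands. Their ranks are the exponents of $f$ in the determinants of the factors. So (1) follows from Proposition~\ref{prop:split}.

In (2), the same proposition gives $\delta((\cok Y)_\Omega)=-1$. By Lemma~\ref{lem:pic} and (\ref{eq:coks}), $\cok Y\cong\cok X^T$. Lift the surjection $S^n\to\cok Y\cong\cok X^T$ to an $(n\times n)$--matrix $J$. Then the two displayed equations hold with $J$ in place of $A$. In particular, the columns of $J\adj(X)$ lie in $X^TS^n$.

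Locally on $U\subset V$, the vector $v$ is a linear combination of the columns of $\adj(X)$. There $Jv=X^Tw$ for some $w$, and so $v^TJv=(Xv)^Tw=0$. As $U$ is dense in the reduced scheme $V$, the quadratic form $v^TJv$ is a global section of $\mathcal I_V(2)$, where $\mathcal I_V$ is the ideal sheaf of $V$.

The Koszul complex on $Xv$ resolves $\mathcal I_V(2)$ by sums of copies of $\cO(2-i)$ for $1\le i\le n$, and $H^{i-1}(\PP^{n-1}_S,\cO(2-i))=0$ for $i\ge2$. Hence $H^0(\cO(1)^n)\to H^0(\mathcal I_V(2))$ is onto. This means that
$$
v^TJv=(Xv)^THv\qquad\text{in }S[v]
$$
for some matrix $H$ over $S$. The matrix $A=J-X^TH$ is thus alternating, and it induces the same map $S^n\to\cok X^T$ as $J$.

If $S$ is the power series ring, then $A$ is invertible by Nakayama's lemma, and $YS^n=A^{-1}X^TS^n$.
\end{proof}

\begin{remark}
Conversely, let $n\ge3$ and let $A$ be alternating with $AS^n+X^TS^n=S^n$. The module $\{w:Aw\in X^TS^n\}$ is the kernel of a surjection $S^n\to\cok X^T$. It is projective, hence free by the Quillen--Suslin theorem or because $S$ is local. It contains the columns of $\adj(X)$ by \cite[Theorem~2.1]{BL1}. So every such $A$ occurs in Theorem~\ref{thm:adj}. Over the power series ring, the factorizations are thus exactly those constructed in \cite{BL1}, up to inserting $GG^{-1}$.
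\end{remark}

Over $\Omega$, the cokernel of $\Lambda^2X$ is only a twist of that of the adjoint. Nevertheless it behaves differently for even $n$.

\begin{theorem}\label{thm:wedge2}
If $K$ is a field, then $\Lambda^2X$ does not factor over $S$.
\end{theorem}

\begin{proof}
For $n=2$ the matrix is $(f)$, so let $n\ge3$. Suppose that $\Lambda^2X=YZ$ with $Y,Z$ noninvertible. By Lemma~\ref{lem:ext} and (\ref{eq:coks}),
$$
P\cong\big(L^{-1}\otimes(\cok Y)_\Omega\big)\oplus\big(L^{-1}\otimes(\cok Z)_\Omega\big)\,.
$$
By Proposition~\ref{prop:split}, one of $\det Y$, $\det Z$ is a unit multiple of $f$, and by symmetry we may assume it is $\det Y$. The same proposition then gives $\delta((\cok Y)_\Omega)=0$, so that $\cok Y\cong R$ by Lemma~\ref{lem:pic}.

The resulting surjection $\cok\Lambda^2X\to R$ is given by a row vector $\varphi$ over $S$ with $\varphi(0)\ne0$ and $\varphi\cdot\Lambda^2X\equiv0$ modulo $f$. Since $f$ has degree $n\ge3$, comparing terms of degree two yields $\varphi(0)\cdot\Lambda^2X=0$. Setting $X=\id_n$ gives $\varphi(0)=0$, a contradiction.
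\end{proof}

We return to an arbitrary coefficient ring and any $n\geq1$.

\begin{theorem}\label{thm:all}
Let $K$ be a nonzero commutative ring whose only idempotents are $0$ and $1$, and let $S$ be $K[x_{ij}]$ or $K[[x_{ij}]]$. Then $\Sch_\lambda(X)$ factors over $S$ if and only if $\lambda$ is not exceptional. In particular:
\begin{enumerate}
\item $\adj(X)$ factors if and only if $n$ is even and $n\ge4$.
\item For $1\le m\le n$, the matrix $\Lambda^mX$ factors if and only if $3\le m\le n-2$, or $m=n-1$ with $n\ge4$ even.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm:exist}, we need only show that $W=\Sch_\lambda(X)$ does not factor when $\lambda$ is exceptional. Let $K$ first be a field. For $\lambda=(1)$ and $\lambda=(1^n)$, the determinant of $W$ is the irreducible element $f$. The other cases are Theorems~\ref{thm:wedge2} and \ref{thm:adj}.

Now let $K$ be arbitrary and $W=YZ$. We have $\det W=f^D$ for some $D$. Evaluating $\det Y$ and $\det Z$ at $X=t\cdot\id_n$ gives series $y,z\in K[[t]]$ with $yz=t^{nD}$. For $\mathfrak p\in\Spec K$, consider the orders of the images of $y$ and $z$ in $\kappa(\mathfrak p)[[t]]$, where $\kappa(\mathfrak p)$ is the residue field. Both orders are upper semicontinuous in $\mathfrak p$, and their sum is $nD$. They are therefore locally constant, and hence constant, as $\Spec K$ is connected.

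By the case of a field, one of the two orders is zero, say that of $y$. Then the constant term of $\det Y$ lies in no prime ideal, and so is a unit of $K$. If $S$ is the power series ring, $Y$ is invertible. If $S$ is the polynomial ring, the image of $\det Y$ in each $\kappa(\mathfrak p)[x_{ij}]$ is a divisor of $f^D$ with nonzero constant term, hence a constant. The remaining coefficients of $\det Y$ are thus nilpotent, and again $Y$ is invertible.
\end{proof}

\begin{remark}
As Bergman points out, the hypothesis on $K$ cannot be dropped. If $a\ne0,1$ is an idempotent and $W=\Sch_\lambda(X)$, then $W$ is the product of the noninvertible matrices $aW+(1-a)\id$ and $a\id+(1-a)W$.
\end{remark}

\begin{remark}
For polynomial rings in characteristic zero, the first sentence of Theorem~\ref{thm:adj}(1) is the main result of \cite{Ber}. The second sentence is reported there, for the factorizations of \cite{BL1}, as an announcement of Buchweitz and Leuschke. In \cite{BL2}, these authors settle the case $n=3$ over any factorial domain. They also classify, in terms of alternating matrices, the polynomial factorizations in which one factor has determinant $f$ up to a unit. For the polynomial ring, Theorem~\ref{thm:adj}(2) is a version of their classification, and part (1) shows that their list is complete in every characteristic.
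\end{remark}

\begin{remark}
Bergman also asks for all maximal factorizations of $f\cdot\id_n$ into noninvertible $(n\times n)$--matrices \cite[\S7]{Ber}. We do not answer that question. Over a field, Theorem~\ref{thm:adj} determines those which refine $f\cdot\id_n=X\adj(X)$. For odd $n\geq3$ this factorization is already maximal, and for even $n\ge4$ each of its maximal refinements has exactly three factors.
\end{remark}

\end{document}
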